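\documentclass[10pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}

\title{Moment estimates of all negative orders\\ for convex measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $r\geq 2$, let $X$ be a $(-1/r)$-concave random vector in a finite
dimensional normed space, and let $\sigma_p(X)$ be its weak $p$-th moment.
For symmetric $X$ and every $p\geq 1$ we show that
$$
 (\E\|X\|^{-p})^{-1/p}\geq (r-1)\Big(\frac{\Gamma(r)}{\Gamma(r+p)}\Big)^{1/p}
 \big(\E\|X\|-C\sqrt p\,\sigma_1(X)\big),
$$
where $C$ is universal. Without symmetry the right hand side is halved.
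The coefficient, the factor $1/2$ and the order $\sqrt p$ are optimal.
We also show that for $1\leq p\leq r-1$ and every $q\geq 1$,
$$
 (\E\|X\|^{p})^{1/p}\leq C\Big(\frac{r+q}{r}\,(\E\|X\|^{-q})^{-1/q}
 +\sigma_p(X)+\sqrt q\,\sigma_1(X)\Big).
$$
The main step is that, up to a translation, convex Lipschitz functions of any
isotropic log-concave vector have a subgaussian lower tail.
\end{abstract}

\noindent {\bf 2020 Math. Subject Classification}: Primary: 60E15, 46B06;
Secondary: 52A23.

\noindent {\bf Key Words and Phrases:} convex measures, weak and strong
moments, negative moments, small ball probability, relative entropy.

\section{Introduction}

Throughout the paper $(E,\|\cdot\|)$ is a finite dimensional normed space.
The strong and the weak moments of a random vector $X$ in $E$ are
\[
 M_p(X)=(\E\|X\|^p)^{1/p}\quad (p\neq 0),\qquad
 \sigma_p(X)=\sup_{\|u\|_{E^*}\leq 1}(\E|u(X)|^p)^{1/p}\quad (p>0).
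\]
The function $p\mapsto M_p(X)$ is non-decreasing. Our starting point is the
pair of inequalities in the opposite direction,
\begin{align}
 M_p(X)&\leq C_1\,\E\|X\|+C\sigma_p(X),\label{pos}\\
 M_{-p}(X)&\geq c_1\big(\E\|X\|-C\sigma_p(X)\big),\qquad p\geq 1.\label{neg}
\end{align}

For log-concave vectors and the Euclidean norm they go back to Paouris
\cite{Pa1,Pa2}. Zhang \cite{Zhang} recently proved (\ref{pos}), with $C_1=1$,
for log-concave vectors and all norms. For Gaussian vectors and all norms,
(\ref{neg}) is due to Lata{\l}a and Oleszkiewicz \cite{LO} and to Klartag and
Vershynin \cite{KV}. In that case $\sigma_p$ is of order $\sqrt p\,\sigma_1$,
while for a log-concave vector it can be of order $p\,\sigma_1$. Nevertheless,
the Euclidean norm of a log-concave vector has small ball probabilities and
lower deviations of Gaussian order. See Bizeul \cite{Bi} and Brazitikos and
Milman \cite{BrM}. This small ball estimate is equivalent to the slicing
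theorem \cite{DP}.

Let $r>0$. Following Borell \cite{Bo1,Bo2}, a random vector and its law $\mu$
are called $(-1/r)$-concave if
\[
 \mu((1-t)A+tB)^{-1/r}\leq (1-t)\mu(A)^{-1/r}+t\mu(B)^{-1/r}
\]
for $0<t<1$ and compact sets $A,B$ of positive measure. These convex measures
include the log-concave ones, but their moments of order $r$ may be infinite.
Adamczak, Gu\'edon, Lata{\l}a, Litvak, Oleszkiewicz, Pajor and
Tomczak-Jaegermann \cite[Theorems 6 and 14]{AGL} treated them in Euclidean
$\R^n$. They proved (\ref{pos}) for $p<r$, and (\ref{neg}) for centered $X$
and $p<\min\{r,n/2\}$. Their constants $C_1$ and $1/c_1$ are bounded by powers
of $r/(r-p)$. Finer estimates for isotropic vectors, for moments of order at
most $c\min\{r,n^{1/3}\}$ in absolute value, were obtained in \cite{FGP}.

The restriction $p<r$ is built into (\ref{neg}), because $\sigma_r(X)$ may be
infinite. Yet $M_{-p}(X)$ is positive for all $p<n$ when $X$ has a density.
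We show that heavy tails need not enter the error term at all. By
Theorem~\ref{thm:negative}, for $r\geq2$, every norm and {\em every} $p\geq1$,
\begin{equation}\label{new}
 M_{-p}(X)\geq \theta\,(r-1)\Big(\frac{\Gamma(r)}{\Gamma(r+p)}\Big)^{1/p}
 \big(\E\|X\|-C\sqrt p\,\sigma_1(X)\big).
\end{equation}
Here $\theta=1$ if $X$ is symmetric and $\theta=1/2$ in general. Both values
are optimal, and so is the order $\sqrt p$. For $1<r<2$ the inequality holds
with $C/(r-1)^2$ in place of $C$. Letting $r\to\infty$ extends the estimate of
\cite{LO,KV}, with its Gaussian range $p\leq c(\E\|X\|/\sigma_1(X))^2$, to all
log-concave vectors. For general norms this case also appears to be new.
Corollary~\ref{cor:small} gives the resulting small ball estimate.

\smallskip

In Theorem~\ref{thm:both} we strengthen (\ref{pos}). For every norm and
$p\leq r-1$, the mean can be replaced by a negative moment of any order $q$,
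at the price of a factor $(r+q)/r$ and a term $\sqrt q\,\sigma_1(X)$. The
theorem also gives
\[
 M_p(X)\leq C\big(M_{-p}(X)+\sigma_p(X)\big),\qquad 1\leq p\leq r-1,
\]
which contains both (\ref{pos}) and (\ref{neg}), with universal constants.

\smallskip

The main new tool is Theorem~\ref{thm:lower}, an entropy inequality of
Gaussian type for convex functions of an arbitrary log-concave vector. It
relies on the slicing theorem and on the recent solution of the
Kannan--Lov\'asz--Simonovits conjecture. To pass from lower deviations to
arbitrarily small balls we adapt arguments of Zhao \cite{Zhao} and Zhang
\cite{Zhang}. We do not obtain the matching estimate for upper deviations
from the mean; see the end of Section~\ref{sec:moments}.

\section{Preliminaries}

The letters $c,C,c_1,C_0,\dots$ stand for positive universal constants, and
$c,C$ may differ at each occurrence. A Euclidean norm is written $|\cdot|$.
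Isotropic means centered with covariance $\Id$. We use the notation $M_p$ for
real random variables too. By Borell's lemma \cite{Bo1}, a real log-concave
variable $\xi$ satisfies
\begin{equation}\label{khin}
 M_t(\xi)\leq C\,\frac ts\, M_s(\xi),\qquad 1/2\leq s\leq t .
\end{equation}

We write $D(\nu|\mu)=\int\log\frac{d\nu}{d\mu}\,d\nu$ for the relative entropy
and $I(\cdot\,;\cdot)$ for the mutual information. We use the data processing
inequality and the Gibbs inequality
\begin{equation}\label{gibbs}
 \int\psi\,d\nu\leq D(\nu|\mu)+\log\int e^{\psi}\,d\mu .
\end{equation}
Suppose that a random label $\ell$ takes finitely many values $j$ with
probabilities $\pi_j$, and that $V$ has law $\nu$ and conditional laws $\nu_j$
given $\ell=j$. Then
\begin{equation}\label{chain}
 \sum_j\pi_jD(\nu_j|\mu)=D(\nu|\mu)+I(\ell;V).
\end{equation}

The next statement collects the deeper results that we quote.

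\begin{theorem}\label{thm:known}
Let $Y$ be a log-concave random vector in $\R^n$ with law $\mu$, and let
$A>0$. There are universal constants $K$, $L$ such that the following hold.
\begin{itemize}
\item[(a)] {\rm (\cite{BKL,SZ,BK}; see also \cite{Mi}.)} If the covariance of
$Y$ is at most $A\,\Id$, then $\Var\varphi(Y)\leq KA\,\E|\nabla\varphi(Y)|^2$
for all locally Lipschitz $\varphi$.
\item[(b)] {\rm (\cite{KL}.)} If the covariance of $Y$ equals $A\,\Id$, then
its density is at most $(L/\sqrt A)^n$.
\item[(c)] {\rm (\cite{Mc}, \cite[Section 9.4]{AGS}.)} Any laws $\alpha,\beta$
with finite second moments have a coupling $(U,W)$ such that, for
$0<\delta<1$, the law $\zeta$ of $(1-\delta)U+\delta W$ satisfies
$D(\zeta|\mu)\leq(1-\delta)D(\alpha|\mu)+\delta D(\beta|\mu)$.
\item[(d)] {\rm (\cite[Theorem 1.1]{Zhang}.)} For every norm and $p\geq1$,
$M_p(Y)\leq \E\|Y\|+(2+2e)\sigma_p(Y)$.
\end{itemize}
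\end{theorem}

Parts (a) and (d) come from recent preprints. Part (d) is needed only for
Theorem~\ref{thm:both}.

A non-constant log-concave vector $Y$ in $E$ can be written as
\begin{equation}\label{reduce}
 Y=\E Y+BY_0,\qquad\text{where}\quad \|Bx\|\leq\sigma_2(Y)|x|,
\end{equation}
with $Y_0$ isotropic and log-concave in some $\R^d$ and $B$ linear and
injective. The bound on $B$ holds because $|B^*u|^2=\Var u(Y)$. A Poincar\'e
inequality implies exponential concentration \cite{GrM}, so (a) gives
\begin{equation}\label{conc}
 M_s\big(\|Y\|-\E\|Y\|\big)\leq Cs\,\sigma_2(Y),\qquad s\geq1 .
\end{equation}

\section{Convex probabilities}

By Borell's characterization \cite{Bo1,Bo2}, a probability on $\R^d$ that is
not carried by a hyperplane is $(-1/r)$-concave exactly when it has a density
$f^{-d-r}$ with $f:\R^d\to(0,\infty]$ convex. Affine images preserve
$(-1/r)$-concavity.

For $s>-r$, $s\neq0$, put
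\[
 \gamma_r(s)=\big(\Gamma(r+s)/\Gamma(r)\big)^{1/s}.
\]
This is $M_s$ of a Gamma variable with shape $r$, so it increases with $s$.
For $r>1$ we have $\gamma_r(1)=r$, $\gamma_r(-1)=r-1$, and
$c(r+s)\leq\gamma_r(s)\leq r+s$ when $s>0$.

The classical device of homogenizing $f$ expresses a convex measure through a
log-concave one.

\begin{lemma}\label{lem:lift}
Let $r>1$ and let $X$ be a non-constant $(-1/r)$-concave vector in $E$. There
is a log-concave vector $(Y,T)$ in $E\times(0,\infty)$ such that $Y/T$ has the
law of $X$, $\E T=1$, and:
\begin{itemize}
\item[(i)] $Y$ is symmetric if $X$ is symmetric;
\item[(ii)] for $0\leq p\leq r-1$, the law of $(Y,T)$ weighted by
$T^{-p}/\E T^{-p}$ is log-concave;
\item[(iii)] $M_s(T)/\gamma_r(s)$ is non-increasing in
$s\in(-r,\infty)\setminus\{0\}$;
\item[(iv)] $\sigma_{2q}(Y)\leq C\frac{r+q}{r}\,\sigma_q(X)$ for $q\geq1$.
In particular $\sigma_2(Y)\leq C\sigma_1(X)$.
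\end{itemize}
\end{lemma}

\noindent{\bf Proof. }
First let $X$ have a density $f^{-d-r}$ on $\R^d$, with $f$ even if $X$ is
symmetric. Let $(Y,T)$ have the density
\[
 \Gamma(d+r)^{-1}\,t^{r-1}e^{-tf(y/t)},\qquad y\in\R^d,\ t>0 .
\]
The substitution $y=tx$ shows that this is a probability density and that
$Y/T$ has the law of $X$. The function $tf(y/t)$ is convex in $(y,t)$. This
gives log-concavity and (ii), while (i) is clear. A general $X$ equals
$x_0+BX'$ with $X'=Y'/T$ as above, and $x_0=0$ in the symmetric case. We then
take $Y=Tx_0+BY'$. Multiplying $(Y,T)$ by a constant, we get $\E T=1$.

By Pr\'ekopa's theorem, $T$ has a density $t^{r-1}h(t)$ with $h$ log-concave.
For such $h$ the function
$a\mapsto\Gamma(a)^{-1}\int_0^\infty t^{a-1}h(t)\,dt$ is log-concave on
$(0,\infty)$, see \cite{Bo3}. Hence $s\mapsto s\log(M_s(T)/\gamma_r(s))$,
extended by $0$ at $s=0$, is concave. This proves (iii).

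In particular $M_q(T)\leq(r+q)/r$ for $q\geq1$. By (\ref{khin}) and the
Cauchy--Schwarz inequality,
$\sigma_{2q}(Y)\leq C\sigma_{q/2}(Y)\leq CM_q(T)\sigma_q(X)$, which is (iv).
\qed

\section{Lower deviations of convex functions}

\begin{theorem}\label{thm:lower}
Let $Y$ be an isotropic log-concave vector in $\R^n$ with law $\mu$. Let $U$
have law $\nu$ with $D(\nu|\mu)<\infty$. Then every convex $1$-Lipschitz
function $\varphi$ satisfies
\[
 \E\varphi(Y)\leq\E\varphi(U-\E U)+C\sqrt{D(\nu|\mu)} .
\]
\end{theorem}

\noindent{\bf Remark. }
Both the centering of $U$ and the convexity are needed. For a symmetric
exponential variable $Y$ and large $t$, the laws of $Y+t$ and $tY$ have
relative entropy of order $t$. Test them with $\varphi(x)=-x$ and
$\varphi(x)=-|x|$ respectively. Related transport inequalities, with a cost
that is linear at infinity, are due to Cordero-Erausquin \cite{CE}. For lower
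deviations of convex functions of Gaussian vectors see \cite{PV}.

\begin{corollary}\label{cor:lower}
Let $Y$ be a non-constant log-concave vector in $E$ with law $\mu$, and let
$U$ have law $\nu$ with $D(\nu|\mu)<\infty$. Then for every $z\in E$,
\begin{equation}\label{normlower}
 \E\|Y-\E Y+z\|\leq\E\|U-\E U+z\|+C\sigma_2(Y)\sqrt{D(\nu|\mu)} .
\end{equation}
Consequently, with $m_*=\inf_z\E\|Y-z\|$,
\begin{equation}\label{lowertail}
 \PP\big(\|Y\|\leq m_*-t\sigma_2(Y)\big)\leq e^{-ct^2},\qquad t>0 .
\end{equation}
\end{corollary}

\noindent{\bf Proof. }
For (\ref{normlower}) use (\ref{reduce}) and apply the theorem to $Y_0$ and
$\varphi(x)=\|Bx+z\|/\sigma_2(Y)$. Suppose that the event in (\ref{lowertail})
has probability $P>0$. Let $U$ be $Y$ conditioned on it, and let $z=\E U$.
Then (\ref{normlower}) gives $t\leq C\sqrt{\log(1/P)}$.
\qed

\medskip

We first prove Theorem~\ref{thm:lower} in the presence of symmetries. One
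would like to apply the Poincar\'e inequality to the log-concave measures
$e^{-\lambda\varphi}\mu$, but their covariance may be large. We keep it below
$A\,\Id$ by an optimally chosen Gaussian factor. We then show that doubling
$A$ changes the resulting bound only by a factor $1+O(A^{-1/2})$. Gaussian
tilts were used for the Euclidean norm in \cite{BrM}.

\begin{lemma}\label{lem:invariant}
Let $\mathcal G$ be a finite group of linear isometries of a Euclidean space
with no common fixed vector other than $0$. Let $\mu$ be an isotropic
log-concave probability and $\varphi$ a convex $1$-Lipschitz function, both
$\mathcal G$-invariant, with $\int\varphi\,d\mu=0$. Then
\[
 \int e^{-\lambda\varphi}\,d\mu\leq e^{C\lambda^2},\qquad\lambda\geq0 .
\]
\end{lemma}

\noindent{\bf Proof. }
Every orbit has mean $0$, so $\varphi\geq\varphi(0)$. For $\lambda\geq0$,
positive semidefinite $Q$ and $A\geq2$ define
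\[
 F(\lambda,Q)=\log\int e^{-\lambda\varphi(x)-\langle Qx,x\rangle}\,d\mu(x),
 \qquad
 G_A(\lambda)=\min_{Q\geq0}\big\{F(\lambda,Q)+A\tr Q\big\}.
\]
Since $\mu$ has all moments, $F$ may be differentiated under the integral.
Jensen's inequality gives $F(\lambda,Q)\geq-\tr Q$. So the minimum is attained
in a set that is bounded locally uniformly in $\lambda$. Thus $G_A$ is
continuous, and
\begin{equation}\label{Gbounds}
 0\leq G_A(\lambda)\leq F(\lambda,0).
\end{equation}

The expression being minimized is convex in $Q$ and invariant under
conjugation by $\mathcal G$. Hence it has an invariant minimizer $Q$. Let
$\nu$ be the probability proportional to
$e^{-\lambda\varphi(x)-\langle Qx,x\rangle}\mu$, and let $\Sigma$ be its
covariance. The measure $\nu$ is log-concave. It is invariant, and therefore
centered. The gradient in $Q$ is thus $A\,\Id-\Sigma$, and minimality gives
$A\,\Id-\Sigma\geq0$ and $\tr((A\,\Id-\Sigma)Q)=0$. It follows that
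\begin{equation}\label{KKT}
 \Sigma\leq A\,\Id,\qquad \Sigma Q=AQ,\qquad
 D(\nu|\mu)=-\lambda\int\varphi\,d\nu-G_A(\lambda).
\end{equation}

\smallskip\noindent{\em Step 1: a bound for fixed $A$.}
For $\lambda>0$, the smooth function $F(\cdot,Q)+A\tr Q$ lies above $G_A$ and
touches it at $\lambda$. Its second derivative there is $\Var_\nu\varphi$,
which is at most $KA$ by Theorem~\ref{thm:known}(a). Hence
\[
 \limsup_{h\to0}\frac{G_A(\lambda+h)+G_A(\lambda-h)-2G_A(\lambda)}{h^2}\leq KA
\]
for every $\lambda>0$. So the continuous function
$G_A(\lambda)-KA\lambda^2/2$ is concave. By (\ref{Gbounds}) it is
$O(\lambda^2)$ as $\lambda\to0$, and hence it is non-positive. Therefore
\[
 \kappa(A):=\sup_{\lambda>0}\lambda^{-2}G_A(\lambda)\leq KA/2 .
\]

\smallskip\noindent{\em Step 2: the entropy of $\nu$.}
For every $Q'\geq0$, (\ref{gibbs}) and (\ref{KKT}) give
\[
 F(2\lambda,Q')+A\tr Q'\geq-2\lambda\int\varphi\,d\nu-D(\nu|\mu)
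 =D(\nu|\mu)+2G_A(\lambda).
\]
Thus $D(\nu|\mu)\leq G_A(2\lambda)\leq4\kappa(A)\lambda^2$.

\smallskip\noindent{\em Step 3: the trace of $Q$.}
Let $v$ be a unit eigenvector of $Q$ with eigenvalue $a>0$. By Pr\'ekopa's
theorem, the density of $\langle x,v\rangle$ under $\nu$ is $e^{-at^2}$ times
a log-concave function. By the Brascamp--Lieb inequality its variance is at
most $1/(2a)$. By (\ref{KKT}) this variance equals $A$. Hence
$A\tr Q\leq k/2$, where $k$ is the rank of $Q$.

The projections of $\mu$ and $\nu$ onto the range of $Q$ are log-concave,
with covariances $\Id$ and $A\,\Id$. Projecting does not increase relative
entropy. So Lemma~\ref{lem:rank} in the Appendix and Step 2 give, for
$A\geq A_0$,
\[
 A\tr Q\leq k/2\leq CA^{-1/2}D(\nu|\mu)\leq CA^{-1/2}\kappa(A)\lambda^2 .
\]

\smallskip\noindent{\em Step 4: letting $A\to\infty$.}
Testing the definition of $G_{2A}$ with $Q$ shows that
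$G_{2A}(\lambda)\leq G_A(\lambda)+A\tr Q$. Hence
\[
 \kappa(2A)\leq(1+CA^{-1/2})\,\kappa(A),\qquad A\geq A_0 .
\]
The product of these factors over $A=2^jA_0$ converges. With Step 1 at
$A=A_0$ we get $\kappa(2^jA_0)\leq C$ for all $j$. Finally fix $\lambda$. For
large $A$ the gradient at $Q=0$ is positive semidefinite, so $Q=0$ is a
minimizer. Therefore $F(\lambda,0)=G_{2^jA_0}(\lambda)\leq C\lambda^2$ for
large $j$.
\qed

\medskip

In the general case we create the symmetries by taking independent copies.
Deriving entropy inequalities from large products is a known method, see
\cite{Go}.

\medskip

\noindent{\bf Proof of Theorem~\ref{thm:lower}. }
The variable $|Y|$ has an exponential moment, so $U$ is integrable by
(\ref{gibbs}). Let $N\geq2$ and
\[
 H=\Big\{x\in(\R^n)^N:\ \sum_ix_i=0\Big\},\qquad
 \Phi(x)=\frac1{\sqrt N}\sum_i\varphi(x_i).
\]
Permutations of the $N$ blocks act on $H$ with no common fixed vector other
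than $0$. The function $\Phi$ is invariant, convex and $1$-Lipschitz.

Take independent copies $Y_1,\dots,Y_N$ of $Y$ and $U_1,\dots,U_N$ of $U$,
with averages $\bar Y$ and $\bar U$. The vector $(Y_i-\bar Y)_i$ is the
orthogonal projection of $(Y_i)_i$ onto $H$. So it is invariant, log-concave
and isotropic in $H$. The law of $(U_i-\bar U)_i$ has relative entropy at most
$ND(\nu|\mu)$ with respect to it. Apply Lemma~\ref{lem:invariant} to $\Phi$
minus its mean and use (\ref{gibbs}). For $\lambda>0$ this gives
\[
 \lambda\sqrt N\,\big(\E\varphi(Y_1-\bar Y)-\E\varphi(U_1-\bar U)\big)
 \leq ND(\nu|\mu)+C\lambda^2 .
\]
Optimizing in $\lambda$ bounds the difference of the expectations by
$C\sqrt{D(\nu|\mu)}$. As $N\to\infty$, we have $\bar Y\to0$ and
$\bar U\to\E U$ in $L_1$. The theorem follows.
\qed

\section{Small ball probability estimates}

The bound (\ref{lowertail}) does not tend to zero with the radius of the ball,
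so it does not yet control negative moments. The next theorem does.

\begin{theorem}\label{thm:smallball}
Let $Y$ be a non-constant log-concave vector in $E$ and let $p\geq1$. If
$\E\|Y\|\geq C_0\min\{\sqrt p\,\sigma_2(Y),\sigma_p(Y)\}$, then
\[
 \PP(\|Y\|\leq\eps\,\E\|Y\|)\leq(128\,\eps)^{2p}\quad(\eps>0)
 \qquad\text{and}\qquad M_{-p}(Y)\geq\E\|Y\|/256 .
\]
In particular, in all cases,
\begin{equation}\label{lcneg}
 \E\|Y\|\leq C\big(M_{-p}(Y)+\min\{\sqrt p\,\sigma_2(Y),\sigma_p(Y)\}\big).
\end{equation}
\end{theorem}

The proof uses the splitting argument of Zhao \cite{Zhao}, as presented in
\cite[Lemma 4.1]{BM}, and the resampling of labels from
\cite[Section 2]{Zhang}. What we add is that the interpolation parameter
$\delta$ can be arbitrarily small while the weights of the entropies stay
fixed. This gives the same gain at every scale.

Let $\mu$ be the law of $Y$ and write $D(\alpha)=D(\alpha|\mu)$. Let
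$\mathcal P$ be the set of laws $\alpha$ with finite second moment and
$D(\alpha)<\infty$. Denote the barycenter of $\alpha$ by $b_\alpha$ and put
$\Delta(\alpha)=\int\|x-b_\alpha\|\,d\alpha$.

Fix $0<\delta\leq1/16$. For $\alpha,\beta\in\mathcal P$ let $J(\alpha,\beta)$
be the infimum of $D(\zeta)$, where $\zeta$ is the law of
$(1-\delta)U+\delta W$ and $(U,W)$ runs over the couplings of $\alpha$ and
$\beta$. By Theorem~\ref{thm:known}(c),
\begin{equation}\label{Psi}
 \Psi(\alpha,\beta):=D(\alpha)+\tfrac18D(\beta)-J(\alpha,\beta)
 \geq\tfrac1{16}D(\beta).
\end{equation}
A {\em splitting} of $(\alpha,\beta)$ is a finite convex combination
$(\alpha,\beta)=\sum_i\omega_i(\alpha_i,\beta_i)$ of pairs of laws, with
$\omega_i>0$. These laws belong to $\mathcal P$ by (\ref{chain}). Taking the
infimum over all splittings, put
\[
 \Psi_*(\alpha,\beta)=\inf\sum_i\omega_i\Psi(\alpha_i,\beta_i),\qquad
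 \eta(\alpha,\beta)=\Psi(\alpha,\beta)-\Psi_*(\alpha,\beta)\geq0 .
\]

\begin{lemma}\label{lem:split}
For $\alpha,\beta\in\mathcal P$,
\[
 \Delta(\beta)\leq\delta^{-1}\Delta(\alpha)
 +4\Big(\eta(\alpha,\beta)\int\|x\|^2\,d\beta\Big)^{1/2}.
\]
\end{lemma}

\noindent{\bf Proof. }
Write $\eta=\eta(\alpha,\beta)$. Fix $u_1,\dots,u_N$ in the unit ball of
$E^*$. Let $\pi$ be the law, under $\beta$, of the first index that maximizes
$u_j(x-b_\beta)$. We discard the indices with $\pi_j=0$. For
$\xi\in\{\alpha,\beta\}$ and $h\geq0$ define
\[
 S_\xi(h)=\sup\big\{\E u_\ell(V-b_\xi):\ V\text{ has law }\xi,\
 \ell\text{ has law }\pi,\ I(\ell;V)\leq h\big\}.
\]
This function is non-decreasing, with values in $[0,\Delta(\xi)]$. For
$h\geq\log N$ we have $S_\beta(h)=\int\max_ju_j(x-b_\beta)\,d\beta$. Moreover,
\begin{equation}\label{hell}
 S_\beta(h)\leq2\Big(h\int\|x\|^2\,d\beta\Big)^{1/2}.
\end{equation}
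Indeed, let $P$ be the law of $(\ell,V)$ and $P_0=\pi\otimes\beta$. Then
$\E u_\ell(V-b_\beta)\leq\int\|x\|\,d|P-P_0|$. Now use the Cauchy--Schwarz
inequality, together with $(\sqrt{dP}+\sqrt{dP_0})^2\leq2\,dP+2\,dP_0$ and
$\int(\sqrt{dP}-\sqrt{dP_0})^2\leq D(P|P_0)$.

Let $h>2\eta$. Take a pair $(\ell,U)$ admissible for $S_\alpha(h)$ and a pair
$(\ell,W)$ admissible for $S_\beta(4h)$. The conditional laws
$(\alpha_j,\beta_j)$ given $\ell=j$ form a splitting, so
$\sum_j\pi_j\Psi(\alpha_j,\beta_j)\geq\Psi(\alpha,\beta)-\eta$. By
(\ref{chain}) this means that
\[
 \sum_j\pi_jJ(\alpha_j,\beta_j)-J(\alpha,\beta)
 \leq I(\ell;U)+\tfrac18I(\ell;W)+\eta<2h .
\]
Given $\ell=j$, couple $U$ and $W$ so as to nearly attain
$J(\alpha_j,\beta_j)$, and put $Z=(1-\delta)U+\delta W$. The unconditional law
of $Z$ has entropy at least $J(\alpha,\beta)$. Hence, by (\ref{chain}), we can
arrange that $I(\ell;Z)\leq2h$.

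Given $(U,W)$, draw a new label $\ell'$ from the conditional law of $\ell$
given $Z$. Then $(\ell',Z)$ has the same law as $(\ell,Z)$. By data
processing, $I(\ell';U)\leq2h$ and $I(\ell';W)\leq2h$. Therefore
\begin{align*}
 (1-\delta)\E u_\ell(U-b_\alpha)+\delta\,\E u_\ell(W-b_\beta)
 &=\E u_\ell(Z-\E Z)=\E u_{\ell'}(Z-\E Z)\\
 &\leq(1-\delta)S_\alpha(2h)+\delta S_\beta(2h).
\end{align*}
Taking suprema over the two admissible pairs, we obtain
\[
 \delta\big(S_\beta(4h)-S_\beta(2h)\big)\leq S_\alpha(2h)-S_\alpha(h).
\]
Fix $h_0>2\eta$ and sum over $h=2^ih_0$, $i\geq0$. Both sides telescope, and
\[
 \int\max_ju_j(x-b_\beta)\,d\beta\leq\delta^{-1}\Delta(\alpha)+S_\beta(2h_0).
\]
Use (\ref{hell}), let $h_0\downarrow2\eta$, and take the supremum over the
families $(u_j)$.
\qed

\medskip

\noindent{\bf Proof of Theorem~\ref{thm:smallball}. }
Put $m=\E\|Y\|$, $\sigma_2=\sigma_2(Y)$ and $\sigma_p=\sigma_p(Y)$. We claim
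that if $C_0$ is large enough, then every finite convex decomposition
$\mu=\sum_i\omega_i\beta_i$ satisfies
\begin{equation}\label{claim}
 \sum_i\omega_i\Delta(\beta_i)\leq m/3\quad\Longrightarrow\quad
 R:=\sum_i\omega_iD(\beta_i)\geq72p .
\end{equation}
Assume the left inequality. Apply (\ref{normlower}) with $z=0$ to each
$\beta_i$ and average. Since $\|\E Y\|\leq\sigma_2$, we get
\[
 m-\sigma_2\leq\Delta(\mu)\leq m/3+C\sigma_2\sqrt R .
\]
This proves the claim when $m\geq C_0\sqrt p\,\sigma_2$.

Next, expanding the exponential and using (\ref{khin}) gives
$\E\exp(cp|u(Y)|/\sigma_p)\leq e^p$ for $\|u\|_{E^*}\leq1$. By (\ref{gibbs}),
$\|b_{\beta_i}\|\leq C\sigma_p(1+D(\beta_i)/p)$. Hence
$m\leq m/3+C\sigma_p(1+R/p)$, which proves the claim when $m\geq C_0\sigma_p$.

Now define
\[
 \mathcal H(s)=\inf\Big\{D(\nu):\ \nu\in\mathcal P,\
 \int\|x\|\,d\nu\leq s\Big\}\in[0,\infty].
\]
We show that
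\begin{equation}\label{gain}
 \mathcal H(s)\geq\mathcal H(9s)+9p/2,\qquad 0<s\leq m/128 .
\end{equation}
Let $\nu$ be admissible for $\mathcal H(s)$ and take $\delta=8s/m\leq1/16$.
Every coupling $(U,W)$ of $\nu$ and $\mu$ has
$\E\|(1-\delta)U+\delta W\|\leq9s$. Hence
$\Psi(\nu,\mu)\leq D(\nu)-\mathcal H(9s)$.

Given $\tau>0$, choose a splitting of $(\nu,\mu)$ with
$\sum_i\omega_i\Psi(\alpha_i,\beta_i)\leq\Psi_*(\nu,\mu)+\tau$. Splittings of
its components combine into a splitting of $(\nu,\mu)$, so
$\sum_i\omega_i\eta(\alpha_i,\beta_i)\leq\tau$. Also
$\sum_i\omega_i\Delta(\alpha_i)\leq2s$. By Lemma~\ref{lem:split} and the
Cauchy--Schwarz inequality,
\[
 \sum_i\omega_i\Delta(\beta_i)\leq m/4+4\sqrt\tau\,M_2(Y)\leq m/3
\]
when $\tau$ is small. Now (\ref{claim}) and (\ref{Psi}) give
\[
 72p/16\leq\sum_i\omega_i\Psi(\alpha_i,\beta_i)
 \leq D(\nu)-\mathcal H(9s)+\tau .
\]
This proves (\ref{gain}).

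Let $\eps\leq1/128$. Iterating (\ref{gain}), we get
\[
 \mathcal H(\eps m)\geq\frac{9p}{2}\log_9\frac1{128\eps}
 \geq2p\log\frac1{128\eps}.
\]
Conditioning $\mu$ on a ball shows that
$\PP(\|Y\|\leq s)\leq e^{-\mathcal H(s)}$. This proves the probability
estimate, which is trivial for $\eps>1/128$. Integration gives
$\E(m/\|Y\|)^p\leq2\cdot128^p$, and the bound on $M_{-p}(Y)$ follows.
\qed

\section{Moments of convex measures}\label{sec:moments}

For $r>1$ and $p\geq1$ put
\[
 a(p,r)=\frac{\gamma_r(-1)}{\gamma_r(p)}
 =(r-1)\Big(\frac{\Gamma(r)}{\Gamma(r+p)}\Big)^{1/p}.
\]
It lies between $(r-1)/(r+p)$ and $C(r-1)/(r+p)$, and it tends to $1$ as
$r\to\infty$.

\begin{theorem}\label{thm:negative}
Let $r>1$ and let $X$ be a $(-1/r)$-concave vector in $E$. Put $\theta=1$ if
$X$ is symmetric and $\theta=1/2$ otherwise. Then for every $p\geq1$,
\[
 M_{-p}(X)\geq\theta\,a(p,r)
 \Big(\E\|X\|-C\Big(\frac r{r-1}\Big)^2\sqrt p\,\sigma_1(X)\Big).
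\]
\end{theorem}

\begin{theorem}\label{thm:both}
Let $X$ be a $(-1/r)$-concave vector in $E$. For $1\leq p\leq r-1$ and every
$q\geq1$,
\[
 M_p(X)\leq C\Big(\frac{r+q}r\,M_{-q}(X)+\sigma_p(X)+\sqrt q\,\sigma_1(X)\Big).
\]
If $q\leq r$, the term $\sqrt q\,\sigma_1(X)$ may be replaced by $\sigma_q(X)$.
\end{theorem}

Taking $p=1$ gives \cite[Theorem 14]{AGL}, for orders at least one and
$r\geq2$. Taking $q=1$ gives \cite[Theorem 6]{AGL} for $p\leq r-1$. In the
remaining range $r-1<p<r$, the latter theorem already follows from Borell's
bound $M_p(X)\leq\frac{Cr}{r-p}\E\|X\|$, see \cite[Lemma 21]{AGL}.

\begin{corollary}\label{cor:small}
Let $r\geq2$ and let $X\not\equiv0$ be a $(-1/r)$-concave vector in $E$. If
$k:=(\E\|X\|/\sigma_1(X))^2\geq C$, then for $0<\eps\leq c$,
\[
 \PP(\|X\|\leq\eps\,\E\|X\|)\leq\Big(1+\frac r{8\eps(r+k)}\Big)^{-ck}.
\]
\end{corollary}

When $k$ is much larger than $r$, this bound behaves like $e^{-cr/\eps}$ down
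to $\eps$ of order $r/k$, and like a power of $\eps$ with exponent $ck$ below
that. In \cite[Theorem 15]{AGL} the bound is a power of $\eps$ with exponent
less than $r$.

\medskip

\noindent{\bf Remark. }
The following examples show what cannot be improved. Let $Y$ have a density
proportional to $e^{-V}$ on $\R^d$, with $V$ convex and positively homogeneous
of degree one. Let $T$ be an independent Gamma variable with shape $r$. Then
$X=Y/T$ has a density proportional to $(1+V)^{-d-r}$, so it is
$(-1/r)$-concave. By independence,
\[
 \frac{M_{-p}(X)}{a(p,r)\,\E\|X\|}=\frac{M_{-p}(Y)}{\E\|Y\|},\qquad
 \frac{\sigma_1(X)}{\E\|X\|}=\frac{\sigma_1(Y)}{\E\|Y\|}.
\]
The same identities hold for linear images of $Y$.

First take $V(y)=|y|$ in $\ell_2^n$, an example considered in \cite{FGP}. The
first ratio is at most $1$ and the second is of order $n^{-1/2}$. Letting
$n\to\infty$ shows that, for each $p$ and $r$, the coefficient $a(p,r)$ cannot
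be increased, whatever the coefficient of $\sigma_1(X)$. Since $M_{-n}(X)=0$,
the order $\sqrt p$ cannot be lowered. Furthermore, $|Y|$ is a Gamma variable
with shape $n$, and $\PP(T\geq t)\geq e^{-t}$. Hence
\[
 \PP(|X|\leq\eps\,\E|X|)\geq\Big(1+\frac{r-1}{\eps n}\Big)^{-n}.
\]
For $n\geq r$, Corollary~\ref{cor:small} is thus sharp at every radius, up to
the constant in the exponent.

Next let $\xi_0,\dots,\xi_n$ be independent standard exponential variables.
Consider the centered vector $Y=(\xi_i-\xi_0)_{1\leq i\leq n}$ in
$\ell_\infty^n$. Here $\E\|Y\|=\log n+O(1)$ and $\sigma_1(Y)=1$. With
probability at least $c/\sqrt n$ we have $\max_{i\geq1}\xi_i\leq\log n$ and
$0\leq\xi_0-\frac12\log n\leq1$, and then $\|Y\|\leq\frac12\log n+1$. For
$p=(\log n)^{3/2}$ it follows that $M_{-p}(Y)\leq(\frac12+o(1))\E\|Y\|$, while
$\sqrt p\,\sigma_1(Y)=o(\E\|Y\|)$. So no constant larger than $1/2$ can serve
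as $\theta$, even for centered vectors.

\medskip

In the proofs below we may assume that $X$ is not constant. We write $X=Y/T$
as in Lemma~\ref{lem:lift}, and put $m=\E\|Y\|$ and $\sigma=\sigma_2(Y)$. Thus
$\sigma\leq C\sigma_1(X)$. Since $M_1(T)=1$, part (iii) of that lemma gives
\begin{equation}\label{Tmom}
 M_s(T)\leq\frac{r+s}r\quad(s\geq1),\qquad
 M_s(1/T)\leq\frac r{\gamma_r(-s)}\quad(0<s<r).
\end{equation}

\noindent{\bf Proof of Theorem~\ref{thm:negative}. }
Let $m_*=\inf_z\E\|Y-z\|\leq m$. If $Y$ is symmetric, then $m_*=m$ by
convexity. In general, with $Y'$ an independent copy of $Y$,
\[
 2m_*\geq\E\|Y-Y'\|\geq\E\|Y-\E Y\|\geq m-\sigma .
\]
In both cases $m_*\geq\theta m-\sigma$. We first prove that
\begin{equation}\label{key}
 M_{-p}(X)\,M_p(T)\geq\theta m-C\sqrt p\,\sigma .
\end{equation}
We may assume that $m/(\sqrt p\,\sigma)$ exceeds a large universal constant.
Then $m_*>0$, and $M_{-3p}(Y)\geq m/256$ by Theorem~\ref{thm:smallball}.
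Integrating (\ref{lowertail}) gives
$M_{3p}((m_*-\|Y\|)_+)\leq C\sqrt p\,\sigma$. By (\ref{khin}),
$M_{3p}(T)\leq CM_p(T)$. Now
\[
 \frac{m_*}{\|X\|}\leq T+T\cdot(m_*-\|Y\|)_+\cdot\frac1{\|Y\|},
\]
so the inequalities of Minkowski and H\"older yield
\[
 \frac{m_*}{M_{-p}(X)}\leq M_p(T)\Big(1+\frac{C\sqrt p\,\sigma}m\Big).
\]
Since $(1+x)^{-1}\geq1-x$ and $m_*\leq m$, this proves (\ref{key}).

By Lemma~\ref{lem:lift}(iii), $1/M_p(T)\geq a(p,r)\,\E T^{-1}$. Therefore
\begin{equation}\label{key2}
 M_{-p}(X)\geq a(p,r)\,(\theta m-C\sqrt p\,\sigma)\,\E T^{-1}.
\end{equation}

It remains to compare $m\,\E T^{-1}$ with $\E\|X\|$. Put $\rho=r/(r-1)$ and
$s=2r/(r+1)$. Then $1<s<\min\{2,r\}$, and the exponent conjugate to $s$ is
$2\rho$. By (\ref{Tmom}),
\[
 \E T^{-1}\leq\rho,\qquad M_s(1/T)\leq C\rho .
\]
For the second bound, use $\gamma_r(-s)\geq\gamma_r(-2)=\sqrt{(r-1)(r-2)}$
when $r\geq3$. When $r<3$, use $(r-1)/2\leq r-s\leq3/2$, which gives
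$\Gamma(r-s)\leq C/(r-1)$. H\"older's inequality and (\ref{conc}) now give
\[
 \E\|X\|\leq m\,\E T^{-1}+M_{2\rho}(\|Y\|-m)\,M_s(1/T)
 \leq m\,\E T^{-1}+C\rho^2\sigma .
\]
Inserting this in (\ref{key2}) completes the proof.
\qed

\medskip

\noindent{\bf Proof of Theorem~\ref{thm:both}. }
Let $(Y_1,T_1)$ have the law of $(Y,T)$ weighted by $T^{-p}/\E T^{-p}$. It is
log-concave by Lemma~\ref{lem:lift}(ii), and
\[
 M_p(X)=M_p(1/T)\,M_p(Y_1),\qquad\sigma_p(X)=M_p(1/T)\,\sigma_p(Y_1).
\]
By Jensen's inequality and (\ref{Tmom}),
\[
 M_p(T)\leq2,\qquad
 1\leq M_p(1/T)\leq\frac r{\gamma_r(1-r)}=\frac{r}{\Gamma(r)^{1/(r-1)}}\leq C .
\]
The event $\Omega=\{\|Y\|\leq2m\}$ has probability at least $1/2$. By the
Cauchy--Schwarz inequality,
\[
 \PP(\|Y_1\|\leq2m)=\frac{\E(T^{-p}1_\Omega)}{\E T^{-p}}
 \geq\frac{\PP(\Omega)^2}{\E T^p\,\E T^{-p}}\geq C^{-p}.
\]
Hence $M_{-p}(Y_1)\leq Cm$. Theorem~\ref{thm:known}(d) and (\ref{lcneg}), both
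applied to $Y_1$, give $M_p(Y_1)\leq C(m+\sigma_p(Y_1))$. Thus
\[
 M_p(X)\leq C(m+\sigma_p(X)).
\]

Next apply (\ref{lcneg}) to $Y$ with exponent $2q$:
\[
 m\leq C\big(M_{-2q}(Y)+\min\{\sqrt q\,\sigma,\sigma_{2q}(Y)\}\big).
\]
The Cauchy--Schwarz inequality and (\ref{Tmom}) give
\[
 M_{-2q}(Y)\leq M_{2q}(T)\,M_{-q}(X)\leq\frac{r+2q}r\,M_{-q}(X).
\]
Finally $\sigma\leq C\sigma_1(X)$, and $\sigma_{2q}(Y)\leq C\sigma_q(X)$ for
$q\leq r$, by Lemma~\ref{lem:lift}(iv). Both assertions follow.
\qed

\medskip

\noindent{\bf Proof of Corollary~\ref{cor:small}. }
By Theorem~\ref{thm:negative} and Markov's inequality, there is $c_1\in(0,1]$
such that the probability $P$ in question satisfies
\[
 P\leq\big(8\eps(r+p)/r\big)^p,\qquad1\leq p\leq c_1k .
\]
Assume $k\geq1/c_1$ and $\eps\leq c_1/32$, and put $x=r/(8\eps(r+k))$.

If $x\geq2$, the choice $p=c_1k$ gives
$P\leq x^{-c_1k}\leq(1+x)^{-c_1k/2}$.

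If $x<2$, then $k>r$, and we take $p=c_1kx/4\leq c_1k$. We have
$p\geq kr/(r+k)\geq1$ and $8\eps(r+p)/r\leq1/2$. Hence
$P\leq2^{-c_1kx/4}\leq(1+x)^{-c_1k/6}$.
\qed

\bigskip

\noindent{\bf Open problems. }
We do not know whether the factor $(r/(r-1))^2$ in Theorem~\ref{thm:negative}
is needed as $r\to1$. A more substantial question, raised in \cite{LW}, is
whether $M_p(\|Y\|-\E\|Y\|)\leq C\sigma_p(Y)$ for all log-concave vectors and
all norms. The proof of Lemma~\ref{lem:invariant} does not reach upper
deviations, because $e^{\lambda\varphi}\mu$ need not be log-concave for
$\lambda>0$.

\section{Appendix}

We prove the entropy bound used in Step 3 of Lemma~\ref{lem:invariant}. It is
the only place where Theorem~\ref{thm:known}(b) is invoked.

\begin{lemma}\label{lem:rank}
There is a universal $A_0\geq2$ with the following property. If $\mu$ and
$\nu$ are log-concave probabilities on $\R^k$ with covariances $\Id$ and
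$A\,\Id$, where $A\geq A_0$, then $D(\nu|\mu)\geq ck\sqrt A$.
\end{lemma}

\noindent{\bf Proof. }
Assume that $D(\nu|\mu)<\infty$. Let $g$ and $w$ be the upper semicontinuous
densities of $\mu$ and $\nu$, with maxima $g_*=g(x_0)$ and $w_*$. For $0<s<1$,
log-concavity gives $g(x)^sg_*^{1-s}\leq g(x_0+s(x-x_0))$. Hence
$\int g^s\leq s^{-k}g_*^{s-1}$. By Jensen's inequality,
\[
 -sD(\nu|\mu)-(1-s)\log w_*\leq\int w\log\frac{g^s}w\leq\log\int g^s .
\]
Therefore
\[
 sD(\nu|\mu)\geq(1-s)\log(g_*/w_*)+k\log s .
\]
The Gaussian maximizes the differential entropy for a given covariance, so
$g_*\geq(2\pi e)^{-k/2}$. By Theorem~\ref{thm:known}(b),
$w_*\leq(L/\sqrt A)^k$. Thus $g_*/w_*\geq t^k$ with
$t=L^{-1}\sqrt{A/(2\pi e)}$. Take $s=e^2/t$. If $A_0$ is large, then $s<1$ and
$s\log t\leq1$, and we obtain $sD(\nu|\mu)\geq k(2-s\log t)\geq k$.
\qed

\begin{thebibliography}{99}\small

\bibitem{AGL} R. Adamczak, O. Gu\'edon, R. Lata{\l}a, A. E. Litvak,
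K. Oleszkiewicz, A. Pajor and N. Tomczak-Jaegermann, Moment estimates for
convex measures, Electron. J. Probab. 17 (2012). Statements are numbered as in
the preprint, arXiv:1207.6618.

\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savar\'e, Gradient flows in metric
spaces and in the space of probability measures, 2nd ed., Birkh\"auser, 2008.

\bibitem{BK} K. Balasubramanian and S. Kasiviswanathan, A dimension-free bound
on the Poincar\'e constant of isotropic log-concave measures, arXiv:2610.07728.

\bibitem{BM} W. Bednorz and R. Martynek, Weak domination and convex order for
Rademacher series, arXiv:2612.36381.

\bibitem{Bi} P. Bizeul, The slicing conjecture via small ball estimates,
arXiv:2501.06854.

\bibitem{BKL} P. Bizeul, B. Klartag and J. Lehec, Presenting a proof of the
Kannan--Lov\'asz--Simonovits conjecture, arXiv:2610.05474.

\bibitem{Bo3} C. Borell, Complements of Lyapunov's inequality, Math. Ann. 205
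(1973), 323--331.

\bibitem{Bo1} C. Borell, Convex measures on locally convex spaces, Ark. Mat. 12
(1974), 239--252.

\bibitem{Bo2} C. Borell, Convex set functions in $d$-space, Period. Math.
Hungar. 6 (1975), 111--136.

\bibitem{BrM} S. Brazitikos and E. Milman, Thin-shell implies small-ball
deviation via Gaussian tilts, arXiv:2608.20816.

\bibitem{CE} D. Cordero-Erausquin, Transport inequalities for log-concave
measures, quantitative forms, and applications, Canad. J. Math. 69 (2017),
481--501.

\bibitem{DP} N. Dafnis and G. Paouris, Small ball probability estimates,
$\psi_2$-behavior and the hyperplane conjecture, J. Funct. Anal. 258 (2010),
1933--1964.

\bibitem{FGP} M. Fradelizi, O. Gu\'edon and A. Pajor, Thin-shell concentration
for convex measures, Studia Math. 223 (2014), 123--148.

\bibitem{Go} N. Gozlan, A characterization of dimension free concentration in
terms of transportation inequalities, Ann. Probab. 37 (2009), 2480--2498.

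\bibitem{GrM} M. Gromov and V. D. Milman, A topological application of the
isoperimetric inequality, Amer. J. Math. 105 (1983), 843--854.

\bibitem{KL} B. Klartag and J. Lehec, Affirmative resolution of Bourgain's
slicing problem using Guan's bound, Geom. Funct. Anal. 35 (2025).

\bibitem{KV} B. Klartag and R. Vershynin, Small ball probability and
Dvoretzky's theorem, Israel J. Math. 157 (2007), 193--207.

\bibitem{LO} R. Lata{\l}a and K. Oleszkiewicz, Small ball probability estimates
in terms of width, Studia Math. 169 (2005), 305--314.

\bibitem{LW} R. Lata{\l}a and J. O. Wojtaszczyk, On the infimum convolution
inequality, Studia Math. 189 (2008), 147--187.

\bibitem{Mc} R. J. McCann, A convexity principle for interacting gases,
Adv. Math. 128 (1997), 153--179.

\bibitem{Mi} E. Milman, Presenting a simple proof of the KLS theorem via the
moment map, arXiv:2612.30976.

\bibitem{Pa1} G. Paouris, Concentration of mass on convex bodies, Geom. Funct.
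Anal. 16 (2006), 1021--1049.

\bibitem{Pa2} G. Paouris, Small ball probability estimates for log-concave
measures, Trans. Amer. Math. Soc. 364 (2012), 287--308.

\bibitem{PV} G. Paouris and P. Valettas, A Gaussian small deviation inequality
for convex functions, Ann. Probab. 46 (2018), 1441--1454.

\bibitem{SZ} Z. Song and X. Zhang, An $O(1)$ bound for the KLS constant,
arXiv:2610.01447v2.

\bibitem{Zhang} H. Zhang, Weak and strong moments of log-concave measures,
arXiv:2611.18867.

\bibitem{Zhao} G. Zhao, Lata{\l}a's Sudakov minoration conjecture and the convex
hull problem for log-concave vectors, preprint, 2026, aiXiv:2612.07099.

\end{thebibliography}

\end{document}
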